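\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\ncov}{n_{\mathrm{cov}}}
\newcommand{\npac}{n_{\mathrm{pac}}}
\newcommand{\diam}{\mathrm{diam}_R}
\newcommand{\bP}{\mathbf{P}}
\begin{document}

\title{A short proof of the classification of cover times for reversible Markov chains on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe gave conditions, in terms of packings and coverings in the resistance metric, under which the cover times of a sequence of random weighted graphs have the largest possible order (Type 1) or the smallest possible order (Type 2). We prove both of his theorems from first principles, with explicit constants. The main step is an inequality comparing the expected minimal local times on two sets of vertices. It follows from one supermartingale and Jensen's inequality. Evaluated at the cover time itself, it telescopes to the entropy bound. No Gaussian process, excursion decomposition or tail estimate for local times is used.
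\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Consider the random walk on a finite, connected weighted graph $G$ with vertex set $V(G)$. Write $\tau_y$ for the hitting time of $y$, put $\taucov := \max_y \tau_y$, and set
$$\tcov(G) := \max_{x} E^x(\taucov), \qquad \thit(G) := \max_{x,y} E^x(\tau_y).$$
By the bound of Matthews \cite{Ma}, the ratio $\tcov(G)/\thit(G)$ lies between $1$ and $2\log|V(G)|$. Abe \cite{Ab} found geometric conditions which place a sequence of random graphs at one end of this range or the other, and verified them for Galton-Watson trees, Erd\H{o}s-R\'enyi graphs and several other models.

His theorems rest on two estimates for a fixed graph: a lower bound on the cover time by packing numbers, and an upper bound by an entropy sum of covering numbers. In \cite{Ab} they are obtained by combining the theorem of Ding, Lee and Peres \cite{DLP} on Gaussian free fields with the inequalities of Sudakov and Dudley.

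Proofs without Gaussian fields are also known. The packing bound is due to Kahn, Kim, Lov\'asz and Vu \cite{KKLV}, who derived it from an exact formula for the cover time. Barlow, Ding, Nachmias and Peres \cite{BDNP}, refining \cite{KKLV}, proved the entropy bound for dyadic radii. Their argument is the closest to ours. It starts from a tail estimate for the local time at one vertex at an inverse local time of another \cite[Lemma 5.2]{KKLV}, which requires the law of the excursions between the two vertices and a Chernoff bound. One then assigns a threshold to each scale, enlarges the entropies to make the failure probabilities summable, takes a union bound over all scales, and restarts the walk after a failure. Lehec \cite{Le} developed an elementary approach through generic chaining, and Croydon \cite{Cr} obtained further tail estimates for differences of local times.

In this paper we replace all of those steps by one inequality between expectations. Run the walk until it covers the graph, and let $\Phi(A)^2$ be the expectation of the smallest local time on a set $A$. We show that if every vertex of $B$ is within resistance $\ell$ of $A$ and $|B|\ge2$, then
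\begin{equation}\label{idea}
\Phi(A) \le \Phi(B) + \sqrt{5\ell \log |B|}.
\end{equation}
The last vertex to be reached has accumulated no local time, so $\Phi(V(G)) = 0$. On the other hand, the expected time to cover is a weighted sum of the numbers $\Phi(\{z\})^2$. Adding (\ref{idea}) along a sequence of finer and finer coverings therefore gives the entropy bound.

The inequality (\ref{idea}) and its use at the cover time are, as far as we know, new. The tools behind them are classical. The supermartingale is of the Feynman-Kac type familiar from the work of Donsker and Varadhan \cite{DV}. Jensen's inequality is used as in the usual bound on an expected maximum, and passing through successive coverings is the chaining idea of Kolmogorov and Dudley \cite{Du}. For the packing bound we use the same hitting time identity as \cite{KKLV}, but replace their formula, and the random ordering of Matthews, by an induction which deletes one vertex at a time.

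\subsection{Main results}

All graphs below are finite and connected, with at least two vertices. A graph $G$ carries symmetric weights $\mu_{xy}\ge0$, which are positive exactly on the edges. We put $\mu_x := \sum_y \mu_{xy}$ and call $\mu(G) := \sum_x \mu_x$ the volume. The random walk $(X_n)_{n\ge0}$ moves from $x$ to $y$ with probability $\mu_{xy}/\mu_x$. Set
$$\mathcal{E}(f,g) := \frac12 \sum_{x,y} \mu_{xy}(f(x)-f(y))(g(x)-g(y)).$$
The effective resistance is given by $R(x,x) := 0$ and, for $x\ne y$,
$$R(x,y)^{-1} := \inf\{\mathcal{E}(f,f) : f(x) = 1,\ f(y) = 0\}.$$
Its maximal value is denoted by $\diam(G)$. Among the balls $\{y : R(x,y)\le \ell\}$, $x\in V(G)$, let $\npac(G,\ell)$ be the largest number that are pairwise disjoint, and let $\ncov(G,\ell)$ be the smallest number that cover $V(G)$.

We call $\boldsymbol{\ell} = (\ell_k)_{0\le k\le k_0}$ a sequence of scales for $G$ if
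$$\diam(G) = \ell_0 \ge \ell_1 \ge \dots \ge \ell_{k_0-1} > \ell_{k_0} = 0,$$
and we define its entropy sum by
$$\Sigma(G,\boldsymbol{\ell}) := \sum_{k=1}^{k_0} \sqrt{\ell_{k-1}\log \ncov(G,\ell_k)}.$$

Now let $(G^N)_{N\in\mathbb{N}}$ be random weighted graphs under a probability measure $\bP$. We write w.h.p.\ for ``with probability tending to $1$ as $N\to\infty$''. The following definition and two theorems are those of \cite{Ab}, with the constants made explicit. In both theorems, $v,r:\mathbb{N}\to[0,\infty)$ are functions with $v(N)\to\infty$.

\begin{dfn}
The sequence $(\tcov(G^N))_{N\in\mathbb{N}}$ is called Type 1 when
$$\lim_{\lambda\to\infty}\liminf_{N\to\infty}\bP\left(\lambda^{-1}\le \frac{\tcov(G^N)}{\thit(G^N)\log|V(G^N)|}\le 2\right) = 1,$$
and Type 2 when
$$\lim_{\lambda\to\infty}\liminf_{N\to\infty}\bP\left(1\le \frac{\tcov(G^N)}{\thit(G^N)}\le \lambda\right) = 1.$$
\end{dfn}

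\begin{thm}\label{type1}
(1) If, for some $c_1,c_2>0$, w.h.p.
\begin{equation}\label{size}
\log|V(G^N)|\le c_1\log v(N), \qquad \diam(G^N)\le c_2 r(N),
\end{equation}
then w.h.p.\ $\tcov(G^N)/\mu(G^N)\le 2c_1c_2\, r(N)\log v(N)$.

(2) If, for some $c_4,c_5>0$, w.h.p.
\begin{equation}\label{packing}
\log\npac(G^N,c_4r(N))\ge c_5\log v(N),
\end{equation}
then w.h.p.\ $\tcov(G^N)/\mu(G^N)\ge \frac12 c_4c_5\, r(N)\log v(N)$.

(3) If both hypotheses hold, then $(\tcov(G^N))_{N\in\mathbb{N}}$ is Type 1.
\end{thm}

\begin{thm}\label{type2}
Let $p:[1,\infty)\to[0,1]$ tend to $0$ at infinity.

(1) Assume that there are random sequences of scales $\boldsymbol{\ell}^N$ for $G^N$ such that, for all large $N$ and all $\lambda\ge1$,
\begin{equation}\label{upperhyp}
\bP\big(\mu(G^N)>\lambda v(N)\big)\le p(\lambda), \quad \bP\big(\Sigma(G^N,\boldsymbol{\ell}^N)>\lambda\sqrt{r(N)}\big)\le p(\lambda).
\end{equation}
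Then, for all large $N$ and all $\lambda\ge10$,
$$\bP\big(\tcov(G^N)>\lambda v(N)r(N)\big)\le \inf_{0<\theta<1}\Big\{p\big((\lambda/10)^{\theta}\big)+p\big((\lambda/10)^{\frac{1-\theta}{2}}\big)\Big\}.$$

(2) Assume that, for all large $N$ and all $\lambda\ge1$,
\begin{equation}\label{lowerhyp}
\bP\big(\mu(G^N)<\lambda^{-1}v(N)\big)\le p(\lambda), \quad \bP\big(\diam(G^N)<\lambda^{-1}r(N)\big)\le p(\lambda).
\end{equation}
Then, for all large $N$ and all $\lambda\ge2$,
$$\bP\big(\tcov(G^N)<\lambda^{-1}v(N)r(N)\big)\le \inf_{0<\theta<1}\Big\{p\big((\lambda/2)^{\theta}\big)+p\big((\lambda/2)^{1-\theta}\big)\Big\}.$$

(3) If both hypotheses hold, then $(\tcov(G^N))_{N\in\mathbb{N}}$ is Type 2.
\end{thm}

\begin{rem}
(1) The proofs treat each realization of $G^N$ separately, so almost sure hypotheses give almost sure conclusions.

(2) If the threshold for $N$ in (\ref{upperhyp}) and (\ref{lowerhyp}) is allowed to depend on $\lambda$, the same proof gives the bounds in Theorem \ref{type2} (1), (2) for each $\lambda$ and $\theta$ once $N$ is large enough. Part (3) is unchanged.
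\end{rem}

Section \ref{proofs} contains the proofs. The only outside tools they use are the strong Markov property, optional stopping, and the Cauchy-Schwarz and Jensen inequalities. Section \ref{examples} gives two short illustrations.

\section{Proof of Theorem \ref{type1} and Theorem \ref{type2}}\label{proofs}

In the lemmas of this section $G$ is a fixed weighted graph. We write $V := V(G)$ and $H(x,y) := E^x(\tau_y)$.

\subsection{Known results}

Let $\Delta f(z) := \sum_u\mu_{zu}(f(z)-f(u))$. By the symmetry of the weights, $\sum_z\Delta f(z) = 0$ and $\mathcal{E}(f,g) = \sum_z f(z)\Delta g(z)$.

We need the basic properties of the voltage, the commute time identity \cite{CRRST}, and an identity of Tetali and Winkler \cite{TW}. We include the standard proof.

\begin{lem}\label{network}
(1) For all $x,y\in V$ there is $g:V\to\mathbb{R}$ such that
$$\Delta g = 1_{\{x\}}-1_{\{y\}}, \qquad 0 = g(y)\le g\le g(x) = R(x,y).$$
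(2) There is $w:V\to\mathbb{R}$ such that, for all $x,y\in V$,
\begin{equation}\label{split}
H(x,y) = \tfrac12\mu(G)R(x,y)+w(y)-w(x).
\end{equation}
(3) $R$ satisfies the triangle inequality, and
\begin{equation}\label{hit}
\tfrac12\mu(G)\diam(G)\le\thit(G)\le\mu(G)\diam(G).
\end{equation}
\end{lem}
\textit{Proof.}
Put $h_y := H(\cdot,y)$. Conditioning on the first step gives $\Delta h_y(z) = \mu_z$ for $z\ne y$. Since $\Delta h_y$ sums to zero,
\begin{equation}\label{laplace}
\Delta h_y(z) = \mu_z-\mu(G)1_{\{y\}}(z) \quad\text{for all } z\in V.
\end{equation}
Hence $g := (h_y-h_x+H(y,x))/\mu(G)$ satisfies $\Delta g = 1_{\{x\}}-1_{\{y\}}$ and $g(y) = 0$. The triangle inequality for $H$, a consequence of the strong Markov property, gives $0\le g\le g(x)$.

For every $f$ we have $\mathcal{E}(f,g) = f(x)-f(y)$, and in particular $\mathcal{E}(g,g) = g(x)$. If $f(x) = 1$ and $f(y) = 0$, the Cauchy-Schwarz inequality yields $1\le g(x)\mathcal{E}(f,f)$, with equality for $f = g/g(x)$. Thus $g(x) = R(x,y)$, which is also clear when $x=y$. This proves (1), and shows that
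$$H(x,y)+H(y,x) = \mu(G)R(x,y).$$
Part (3) follows. Finally, define $w(x) := \sum_z\mu_zH(z,x)/(2\mu(G))$. By (\ref{laplace}), $\mathcal{E}(h_x,h_y) = \mu(G)(2w(x)-H(y,x))$. The left side is symmetric in $x$ and $y$, so $H(x,y)-H(y,x) = 2w(y)-2w(x)$. Adding this to the last display gives (2). $\Box$

\subsection{Proof of Theorem \ref{type1}}

The first bound below is from \cite{Ma} and the second from \cite{KKLV}. One recursion proves both.

\begin{lem}\label{matthews}
For every $\ell\ge0$,
$$\tcov(G)\le 2\thit(G)\log|V|, \qquad \tcov(G)\ge\tfrac12\mu(G)\,\ell\log\npac(G,\ell).$$
\end{lem}
\textit{Proof.}
Start the walk at $x$. For $S\subset V\setminus\{x\}$, put $T_S := \max_{y\in S}\tau_y$, with $T_\emptyset := 0$, and put $Z_S := X_{T_S}$. Let $y\in S$ and $S' := S\setminus\{y\}$. The event $\{Z_S = y\} = \{\tau_y>T_{S'}\}$ is determined at time $T_{S'}$, and outside it $T_S = T_{S'}$ and $Z_S = Z_{S'}$. By the strong Markov property,
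\begin{equation}\label{delete}
E^x(T_S)-E^x(T_{S'}) = E^x\big(H(Z_{S'},y);\,Z_S = y\big) = E^x\big(H(Z_{S'},Z_S)\big).
\end{equation}

For the upper bound, choose $y\in S$ with $P^x(Z_S = y)\le1/|S|$. Then (\ref{delete}) is at most $\thit(G)/|S|$. By induction on $|S|$, and since $1/k\le2\log(1+1/k)$,
$$E^x(\taucov) = E^x(T_{V\setminus\{x\}})\le\thit(G)\sum_{k=1}^{|V|-1}\frac1k\le2\thit(G)\log|V|.$$

For the lower bound, let $K$ be the set of centers of $\npac(G,\ell)$ disjoint balls of radius $\ell$. Distinct points of $K$ are at resistance more than $\ell$. Take $x$ to be a minimizer of $w$ on $K$, and put $F(S) := E^x(T_S-w(Z_S))$ for $S\subset K\setminus\{x\}$. This time choose $y\in S$ with $P^x(Z_S = y)\ge1/|S|$. By (\ref{delete}) and (\ref{split}),
$$F(S)-F(S') = \tfrac12\mu(G)E^x\big(R(Z_{S'},Z_S)\big)\ge\frac{\mu(G)\ell}{2|S|}.$$
Now $F(\emptyset) = -w(x)$, and $w(Z_S)\ge w(x)$. Induction therefore gives
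\begin{equation}\label{harmonic}
\tcov(G)\ge F(K\setminus\{x\})-F(\emptyset)\ge\frac{\mu(G)\ell}{2}\sum_{k=1}^{|K|-1}\frac1k\ge\frac{\mu(G)\ell}{2}\log|K|. \quad\Box
\end{equation}

\medskip\noindent
\textit{Proof of Theorem \ref{type1}.}
On the event (\ref{size}), the inequality (\ref{hit}) gives
$$\thit(G^N)\log|V(G^N)|\le c_1c_2\,\mu(G^N)r(N)\log v(N).$$
So (1) follows from the first bound of Lemma \ref{matthews}. Part (2) is the second bound with $\ell = c_4r(N)$. When both (\ref{size}) and (\ref{packing}) occur, we obtain
$$\frac{c_4c_5}{2c_1c_2}\le\frac{\tcov(G^N)}{\thit(G^N)\log|V(G^N)|}\le2,$$
which proves (3). $\Box$

\subsection{Proof of Theorem \ref{type2}}

Fix any starting vertex, and let $E$ denote expectation for the walk started there. Put $T := \taucov$; its mean is at most $|V|\thit(G)<\infty$. Define the local times and, for nonempty $A\subset V$, the quantity $\Phi(A)$ by
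$$L_n(z) := \frac{1}{\mu_z}\sum_{i=0}^{n-1}1_{\{X_i = z\}}, \qquad \Phi(A) := \Big(E\min_{z\in A}L_T(z)\Big)^{1/2}.$$
Note that a visit at time $n$ is not counted in $L_n$.

\begin{lem}\label{compare}
Let $A,B\subset V$ with $|B|\ge2$, and let $\ell>0$. If for every $y\in B$ there is $x\in A$ with $R(x,y)\le\ell$, then
$$\Phi(A)\le\Phi(B)+\sqrt{5\ell\log|B|}.$$
\end{lem}
\textit{Proof.}
Fix $s>0$, and let $x,y$ satisfy $R(x,y)\le\ell$. Put $f := s+g$, with $g$ as in Lemma \ref{network} (1). Then $s\le f\le s+\ell$ and $f(y) = s$. Since $1-t\le e^{-t}$,
$$E^z\big(f(X_1)\big) = f(z)-\frac{\Delta f(z)}{\mu_z}\le f(z)\exp\Big(-\frac{\Delta f(z)}{\mu_zf(z)}\Big) \quad\text{for all } z\in V.$$
As $\Delta f = 1_{\{x\}}-1_{\{y\}}$, this says that
$$M_n := f(X_n)\exp\Big(\frac{L_n(x)}{f(x)}-\frac{L_n(y)}{f(y)}\Big)$$
is a supermartingale. It is positive, so optional stopping gives $E(M_T)\le E(M_0)\le s+\ell$. Using $f(X_T)\ge s$ and $f(x)\le s+\ell$, we get
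\begin{equation}\label{two}
E\exp\Big(\frac{L_T(x)}{s+\ell}-\frac{L_T(y)}{s}\Big)\le1+\frac{\ell}{s}\le e^{\ell/s}.
\end{equation}

For each $y\in B$, fix $x_y\in A$ with $R(x_y,y)\le\ell$. Keeping only the term in which $y$ minimizes $L_T$ on $B$, we see that
$$\exp\Big(\frac{\min_AL_T}{s+\ell}-\frac{\min_BL_T}{s}\Big)\le\sum_{y\in B}\exp\Big(\frac{L_T(x_y)}{s+\ell}-\frac{L_T(y)}{s}\Big).$$
Take expectations. By Jensen's inequality and (\ref{two}),
$$\frac{\Phi(A)^2}{s+\ell}-\frac{\Phi(B)^2}{s}\le\log|B|+\frac{\ell}{s}.$$
With $a := \sqrt{\Phi(B)^2+\ell}$ and $b := \sqrt{\ell\log|B|}$, this reads $\Phi(A)^2\le(s+\ell)(a^2/s+b^2/\ell)$. For $s = \ell a/b$ the right side equals $(a+b)^2$. Hence
$$\Phi(A)\le\Phi(B)+\sqrt{\ell}+\sqrt{\ell\log|B|},$$
and the claim follows because $1+(\log2)^{-1/2}<\sqrt5$. $\Box$

\begin{lem}\label{entropy}
For every sequence of scales $\boldsymbol{\ell}$ for $G$,
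$$\tcov(G)\le10\,\mu(G)\,\Sigma(G,\boldsymbol{\ell})^2.$$
\end{lem}
\textit{Proof.}
Let $j$ be the first index with $\ncov(G,\ell_j)\ge2$. We have $1\le j\le k_0$, since $\ncov(G,\ell_0) = 1$ and $\ncov(G,0) = |V|$. A single ball of radius $\ell_{j-1}$ covers $V$, so $\diam(G)\le2\ell_{j-1}$.

Take any $z\in V$ and put $A_{j-1} := \{z\}$. For $j\le k\le k_0$, let $A_k$ be the set of centers of a covering by $\ncov(G,\ell_k)$ balls of radius $\ell_k$. For each such $k$ we have $|A_k|\ge2$, and every vertex is within resistance $2\ell_{k-1}$ of $A_{k-1}$. By Lemma \ref{compare},
$$\Phi(A_{k-1})\le\Phi(A_k)+\sqrt{10\,\ell_{k-1}\log\ncov(G,\ell_k)}.$$
Moreover $A_{k_0} = V$, and $\Phi(V) = 0$ because $L_T(X_T) = 0$. Summing over $k$ gives $\Phi(\{z\})\le\sqrt{10}\,\Sigma(G,\boldsymbol{\ell})$. Since $T = \sum_z\mu_zL_T(z)$, we conclude that
$$E(T) = \sum_{z\in V}\mu_z\Phi(\{z\})^2\le10\,\mu(G)\,\Sigma(G,\boldsymbol{\ell})^2.$$
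The starting vertex was arbitrary. $\Box$

\medskip\noindent
\textit{Proof of Theorem \ref{type2}.}
Write $\Sigma_N := \Sigma(G^N,\boldsymbol{\ell}^N)$. Let $N$ be large and $\theta\in(0,1)$.

For (1), put $u := \lambda/10\ge1$. By (\ref{upperhyp}), outside an event of probability at most $p(u^\theta)+p(u^{(1-\theta)/2})$ we have $\mu(G^N)\le u^\theta v(N)$ and $\Sigma_N^2\le u^{1-\theta}r(N)$. In that case Lemma \ref{entropy} gives $\tcov(G^N)\le\lambda v(N)r(N)$.

For (2), put $u := \lambda/2\ge1$. By (\ref{lowerhyp}), outside an event of probability at most $p(u^\theta)+p(u^{1-\theta})$ we have $\mu(G^N)\ge u^{-\theta}v(N)$ and $\diam(G^N)\ge u^{\theta-1}r(N)$. In that case (\ref{hit}) gives $\tcov(G^N)\ge\thit(G^N)\ge\lambda^{-1}v(N)r(N)$. Taking the infimum over $\theta$ finishes (1) and (2).

For (3), Lemma \ref{entropy} and (\ref{hit}) show that
\begin{equation}\label{ratio}
1\le\frac{\tcov(G^N)}{\thit(G^N)}\le\frac{20\,\Sigma_N^2}{\diam(G^N)}.
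\end{equation}
For any $u\ge1$ and large $N$, with probability at least $1-2p(u)$ we have $\Sigma_N^2\le u^2r(N)\le u^3\diam(G^N)$. The ratio is then at most $20u^3$. Let $N\to\infty$ and then $u\to\infty$. $\Box$

\section{Examples}\label{examples}

The applications in \cite[Section 3]{Ab} use the two theorems as stated above, and we do not repeat them. The following examples concern the explicit constants.

\subsection{Complete graphs}

On the complete graph with $N$ vertices and unit weights, $\mu(G) = N(N-1)$ and $R(x,y) = 2/N$ for $x\ne y$. Taking $K = V(G)$ and letting $\ell\uparrow2/N$ in (\ref{harmonic}), we get $\tcov(G)\ge(N-1)\sum_{k=1}^{N-1}1/k$. This is the exact coupon collector value. So the factor $\frac12$ in Theorem \ref{type1} (2) cannot be increased.

\subsection{Graphs with slowly growing covering numbers}

Let $D := \diam(G)$, and suppose that $\log\ncov(G,2^{-k}D)\le\alpha\beta^k$ for all $k\ge1$, where $\alpha>0$ and $1\le\beta<2$. Choose $k_0$ so large that balls of radius $2^{-k_0}D$ are single points, and put $\ell_k := 2^{-k}D$ for $k<k_0$ and $\ell_{k_0} := 0$. Then $\Sigma(G,\boldsymbol{\ell})\le\sqrt{2\alpha D}\sum_{k\ge1}(\beta/2)^{k/2}$, and as in (\ref{ratio}),
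$$\tcov(G)\le\frac{40\alpha}{(\sqrt{2/\beta}-1)^2}\,\thit(G).$$
Hence any sequence of weighted graphs satisfying this covering condition with fixed $\alpha$ and $\beta$ has cover times of Type 2, whatever the volumes are.

\end{document}
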